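\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setenumerate{label=\arabic*.,ref=\arabic*}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Result}[thm]{Result}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{notarem}[thm]{Notation and Remarks}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\orb}{\mathcal O}
\newcommand{\Orb}{{\mathcal O}rb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hm}{\mathcal H^m}
\newcommand{\bs}{\backslash}

\begin{document}

\title{When does one Hodge spectrum detect orbifold singularities?\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
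Gittins, Gordon, Membrillo Solis, Rossetti, Sandoval and Stanhope proved that the Hodge spectrum on $p$-forms of a closed $d$-dimensional orbifold determines the volume of a singular set of odd codimension $k$, provided that $k$ is not a zero of the Krawtchouk polynomial $K^d_p$. At each integer zero they found an orbifold that is $p$-isospectral to a manifold. We give a short proof of both statements. It uses no heat or wave kernel on the orbifold, no equivariant heat expansion and no stratification. Their place is taken by Parseval's identity and one Gaussian integral.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian orbifold looks locally like the quotient of a Riemannian manifold by a finite group of isometries. Its singular set is the image of the points with non-trivial stabilizer. All orbifolds here are closed and connected, and their local groups act effectively. The eigenvalues of the Hodge Laplacian on $p$-forms, listed with multiplicity, make up the \emph{$p$-spectrum}, and orbifolds with equal $p$-spectra are \emph{$p$-isospectral}. Fixing $p$, one may ask:
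\begin{enumerate}
\item Can an orbifold with singular points be $p$-isospectral to a manifold?
\item Can the size of the singular set be read from the $p$-spectrum?
\end{enumerate}
The main theorem of \cite{Part2} addresses both questions in terms of the Krawtchouk polynomials $K^d_p$, which are recalled in subsection~\ref{ss:kraw}. Our purpose is to prove that theorem by simpler means.

\subsection{Main Results}

We write $\Orb^d_k$ for the class of $d$-dimensional Riemannian orbifolds whose singular set has codimension $k$. The volume of such a singular set is its $(d-k)$-dimensional Hausdorff measure.

\begin{Result}[{\cite[Result 1.1]{Part2}}]\label{main}
Let $0\le p\le d$.
\begin{enumerate}
\item For each zero $k\in\{1,\dots,d-1\}$ of $K^d_p$, some flat orbifold in $\Orb^d_k$ is $p$-isospectral to a Bieberbach manifold. A family of mutually $p$-isospectral flat orbifolds and manifolds can have both orientable and non-orientable members. (See Proposition~\ref{prop:flat} and Example~\ref{ex:orient}.)
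\item For odd $k$ with $K^d_p(k)\ne0$, the volume of the singular set of an orbifold in $\Orb^d_k$ is determined by its $p$-spectrum, and no such orbifold is $p$-isospectral to a closed Riemannian manifold. (See Theorem~\ref{thm:volume}.)
\end{enumerate}
\end{Result}

\subsubsection{The negative statement}
In \cite{Part2}, the first item is derived from a multiplicity formula of Roberto Miatello and Juan Pablo Rossetti \cite{MR01}, who used Krawtchouk polynomials to produce $p$-isospectral flat manifolds. We keep the examples of \cite{Part2}, but find their spectra by separating functions on a torus into even and odd parts. Involutions are used in a similar spirit for the middle degree in \cite{GR03}.

\subsubsection{The positive statement}
The proof of the second item in \cite{Part2} rests on the full orbifold heat trace expansion \cite[Theorem 3.15]{Part1}, whose proof follows that of \cite{DGGW08} for functions. One patches together a parametrix on the orbifold and corrects it to the heat kernel by an infinite iteration. One then applies the equivariant expansion of Harold Donnelly and Vijay Kumar Patodi \cite{D76,DP77}, and regroups its terms over the primary singular strata. There is a second route to the expansion, due to Xiaonan Ma \cite{Ma05}; see also Shu Shen and Jianqing Yu \cite[Section 4]{SY}. It localizes the heat kernel by finite propagation speed for the wave equation on the orbifold, together with smoothing estimates for the part of the heat operator that is cut away.

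We use neither route. The only analytic fact needed about the orbifold is the one that defines its spectrum, namely that it has an orthonormal basis of eigenforms. Beyond this we quote one theorem, the textbook description of the heat kernel of a closed \emph{manifold}, which involves no group action. The proof has three short steps.
\begin{enumerate}
\item Linear algebra shows that the local group elements with the largest fixed spaces are involutions, and counts them (Proposition~\ref{prop:count}).
\item Parseval's identity, applied to one explicit form, computes $\sum_j e^{-\lambda_jt}|\varphi_j(x)|^2$ in a chart (Proposition~\ref{prop:images}). This quantity is a sum of squares, so an $L^2$ error bound already gives a pointwise result. That is why no kernel has to be built or estimated on the orbifold.
\item Dominated convergence gives the one term of the heat trace that matters (Proposition~\ref{prop:trace}).
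\end{enumerate}

The formulas in these steps are known consequences of the works just cited; our contribution is the shorter derivation. Its tools also have precedents. The second step is a case of Mark Kac's principle of not feeling the boundary \cite{Kac}, of which \cite{LS} proves a general form using the wave equation. Estimating eigenfunction sums through the Fourier coefficients of a locally supported kernel is a classical device (see, for example, \cite{Ilin}), and we combine it with Duhamel's principle. Charts are placed inside compact manifolds in \cite{LT}, among other places. The rescaling in the third step is standard in equivariant index theory \cite[Chapter 6]{BGV}. We do not recover the higher singular terms of the expansion, which Result~\ref{main} does not need, nor do we treat the separate results of \cite{Part2} on the $1$-spectrum and the middle degree.

\subsection{Plan of the paper}
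Section~\ref{sec:prelim} sets up the charts, states the theorem we quote, and carries out the linear algebra. The two items of Result~\ref{main} are proved in Sections~\ref{sec:neg} and~\ref{sec:pos}, respectively.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\orb$ is a $d$-dimensional Riemannian orbifold with singular set $\Sigma$, and $0\le p\le d$. Forms are real. All asymptotic statements refer to $t\to0^+$, and $O(t^\infty)$ means $O(t^a)$ for every $a>0$.

\subsection{Notation}

\begin{notarem}\label{nota:chart}~
\begin{enumerate}
\item In normal coordinates, each point of $\orb$ has a neighborhood $U$ with a chart $(B,G,q)$ of the following kind. The set $B\subset\R^d$ is an open ball about the origin, $G$ is a finite subgroup of $O(d)$, and $q\colon B\to U$ identifies $G\bs B$ with $U$. The metric lifts to a $G$-invariant metric $g$ on $B$. Functions and forms on $U$ are identified with their $G$-invariant lifts, and $\int_U f=|G|^{-1}\int_B f$.

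\item Join $g$ to the round metric by a radial cutoff, and then shrink $B$. In this way $g$ becomes the restriction of a $G$-invariant metric on the sphere $X=\R^d\cup\{\infty\}$. Every chart below comes with such a closed manifold $X$, whose distance function we denote by $r$.

\item For $\gamma\in G$, let $F_\gamma=\ker(\gamma-1)\subset\R^d$, and let $F_\gamma^\perp$ be its Euclidean orthogonal complement. Then
\[
q^{-1}(\Sigma)=B\cap\bigcup_{\gamma\ne1}F_\gamma .
\]
Thus $\orb\in\Orb^d_k$ precisely when the largest value of $\dim F_\gamma$, over all charts and all $\gamma\neq1$, is $m:=d-k$. We set $\vol(\Sigma)=\Hm(\Sigma)$, where $\Hm$ is Hausdorff measure for the Riemannian distance (counting measure if $m=0$).
\end{enumerate}
\end{notarem}

\subsection{The Hodge Laplacian, and the heat kernel of a manifold}

Let $\Delta=d\delta+\delta d$. The square-integrable $p$-forms on $\orb$ have an orthonormal basis $(\varphi_j)$ of smooth forms with $\Delta\varphi_j=\lambda_j\varphi_j$ and $\lambda_j\ge0$; see the references in \cite[Section 2.2]{Part1}. The $\lambda_j$ form the $p$-spectrum, and we put
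\[
Z_\orb(t)=\sum_j e^{-\lambda_jt}.
\]

The following classical theorem concerns manifolds only. We abbreviate $\Lambda^pT^*_xX$ to $\Lambda^p_x$.

\begin{thm}[{\cite{P71}, \cite[Theorem 2.30]{BGV}}]\label{thm:manifold}
Let $X$ be a closed $d$-dimensional Riemannian manifold with distance function $r$. The self-adjoint semigroup $e^{-t\Delta}$ on $p$-forms has a smooth kernel $H_t(y,x)\colon\Lambda^p_x\to\Lambda^p_y$, and $e^{-t\Delta}\omega\to\omega$ uniformly for smooth $\omega$. There are linear maps $\Phi_i(y,x)\colon\Lambda^p_x\to\Lambda^p_y$, smooth in $(y,x)$ and supported near the diagonal, with $\Phi_0(x,x)=\mathrm{Id}$, such that for each $a>0$ and all large $N$,
\begin{equation}\label{eq:manifold}
H_t(y,x)=(4\pi t)^{-d/2}e^{-r(y,x)^2/4t}\sum_{i=0}^N t^i\,\Phi_i(y,x)+O(t^a)
\end{equation}
in the $C^1$ norm on $X\times X$.
\end{thm}

In particular, $H_t=O(t^{-d/2})$ uniformly, and on compact sets disjoint from the diagonal, $H_t$ and its first derivatives are $O(t^\infty)$.

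\subsection{Krawtchouk polynomials and involutions}\label{ss:kraw}

Let $\gamma_k\in O(d)$ change the signs of the first $k$ coordinates. It multiplies a basic $p$-form $dx^J$ by $(-1)^i$, where $i=|J\cap\{1,\dots,k\}|$. Its trace on constant $p$-forms is therefore
\begin{equation}\label{eq:kraw}
K^d_p(k)=\sum_{i=0}^p(-1)^i\binom{k}{i}\binom{d-k}{p-i},
\end{equation}
and this expression defines the Krawtchouk polynomial $K^d_p$.

\begin{prop}\label{prop:count}
Let $k\le d$ be odd, let $m=d-k$, and suppose that $\Sigma$ is empty or has codimension $k$. In a chart $(B,G,q)$ over $U$, put $R=\{\gamma\in G:\dim F_\gamma=m\}$.
\begin{enumerate}
\item\label{it:inv} Each $\gamma\in R$ acts as $-1$ on $F_\gamma^\perp$, and so is conjugate to $\gamma_k$ in $O(d)$.
\item\label{it:count} For every continuous function $\psi$ with compact support in $U$,
\[
\frac1{|G|}\sum_{\gamma\in R}\int_{B\cap F_\gamma}\psi\,d\Hm=\frac12\int_\Sigma\psi\,d\Hm .
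\]
In particular, $0<\vol(\Sigma)<\infty$ if $\orb\in\Orb^d_k$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $F_\gamma^\perp$ has odd dimension, $\gamma$ has a real eigenvalue there, which must be $-1$. Hence $\dim F_{\gamma^2}>m$, which forces $\gamma^2=1$.

(2) By part~\ref{it:inv}, an element of $R$ is determined by its fixed space. So if a point of $q^{-1}(\Sigma)$ has a stabilizer that is not of the form $\{1,\gamma\}$ with $\gamma\in R$, it lies in one of finitely many subspaces of dimension less than $m$. These points and their images form $\Hm$-null sets (empty sets if $m=0$), which we discard. Each remaining point lies on $F_\gamma$ for exactly one $\gamma\in R$, and its orbit has $|G|/2$ elements. Points $x,y\in F_\gamma$ close to it have images at distance $\min\{r(x,y),r(x,\gamma y)\}=r(x,y)$. Thus on the remaining set $q$ is a local isometry with fibers of size $|G|/2$, and the formula follows.
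\end{proof}

\section{Negative Results}\label{sec:neg}

The examples are quotients of a torus by a single involution.

\begin{nota}
Let $T=\Z^d\bs\R^d$ and $1\le k\le d-1$. Both $x\mapsto\gamma_kx$ and $x\mapsto\gamma_kx+(0,\dots,0,\frac12)$ induce isometric involutions of $T$. Call the quotients $\orb_k$ and $M_k$, respectively.
\end{nota}

\begin{prop}\label{prop:flat}~
\begin{enumerate}
\item $\orb_k$ is a flat orbifold in $\Orb^d_k$, and $M_k$ is a Bieberbach manifold. Each is orientable exactly when $k$ is even.
\item If $K^d_p(k)=0$, then the $p$-spectrum of each is the $0$-spectrum of $T$ with all multiplicities multiplied by $\frac12\binom dp$. Hence the spaces $\orb_k$ and $M_k$, for all such $k$, are mutually $p$-isospectral.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The first involution fixes a union of tori of codimension $k$. The second shifts the last coordinate by $\frac12$, so it has no fixed point. Both have Jacobian determinant $(-1)^k$.

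(2) Let $E$ be the $\lambda$-eigenspace of $\Delta$ on functions on $T$, and let $\Lambda$ be the space of constant $p$-forms. As $\Delta$ acts on forms coefficient by coefficient, its $\lambda$-eigenspace on $p$-forms is $E\otimes\Lambda$. Either involution splits $E$ and $\Lambda$ into $\pm1$-eigenspaces. The $\lambda$-eigenspace of the quotient is the invariant part,
\[
(E_+\otimes\Lambda_+)\oplus(E_-\otimes\Lambda_-).
\]
By \eqref{eq:kraw}, $\dim\Lambda_+-\dim\Lambda_-=K^d_p(k)=0$. So this space has dimension $\frac12\binom dp\dim E$.
\end{proof}

\begin{ex}\label{ex:orient}
Since $\gamma_{d-k}$ is conjugate to $-\gamma_k$, we have $K^d_p(d-k)=(-1)^pK^d_p(k)$. Suppose that $d$ is odd and $K^d_p(k)=0$. Then $\orb_k$, $M_k$, $\orb_{d-k}$ and $M_{d-k}$ are $p$-isospectral, and exactly one of the orbifolds and one of the manifolds is orientable. As $K^d_2(k)=\frac12\big((d-2k)^2-d\big)$, this happens for $d=9$, $p=2$ and $k=3$.
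\end{ex}

\section{Positive Results}\label{sec:pos}

We first compute the density of the heat trace in a chart, and then integrate it.

\subsection{The method of images from Parseval's identity}

Fix a chart $(B,G,q)$, and let $H_t$ be the heat kernel of the closed manifold $X$ of Notation~\ref{nota:chart}. The symbol $e^{-t\Delta}$ always refers to $X$. Pullback by $\gamma\in G$ maps $\Lambda^p_{\gamma x}$ to $\Lambda^p_x$, so $\gamma^*H_t(\gamma x,x)$ is an endomorphism of $\Lambda^p_x$.

\begin{prop}\label{prop:images}
Uniformly for $x$ in any compact set $A\subset B$,
\[
\sum_j e^{-\lambda_jt}|\varphi_j(x)|^2=\sum_{\gamma\in G}\tr\big(\gamma^*H_t(\gamma x,x)\big)+O(t^\infty).
\]
\end{prop}

\begin{proof}
Let $x\in A$ and let $\xi\in\Lambda^p_x$ be a unit vector. All estimates will be uniform in $x$ and $\xi$. Set
\[
v_t=\sum_{\gamma\in G}\gamma^*\big(H_t(\cdot,x)\xi\big).
\]
Isometries commute with $e^{-t\Delta}$, so $v_t$ is a $G$-invariant solution of the heat equation on $X$, and $e^{-t\Delta}v_t=v_{2t}$. For every smooth $G$-invariant $p$-form $\omega$ on $X$,
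\begin{equation}\label{eq:pair}
\frac1{|G|}\langle v_t,\omega\rangle_X=\langle H_t(\cdot,x)\xi,\omega\rangle_X=\big\langle\xi,(e^{-t\Delta}\omega)(x)\big\rangle .
\end{equation}

Choose a radial function $\chi\in C_c^\infty(B)$ equal to $1$ near $A$. The support of $1-\chi$ in $X$ is compact, $G$-invariant and disjoint from $A$, so $v_t$ and its first derivatives are $O(t^\infty)$ there. Extended by zero, $\chi v_t$ is a smooth form on $\orb$, and
\[
\eta_t:=(\partial_t+\Delta)(\chi v_t)=[\Delta,\chi]v_t=O(t^\infty),
\]
because $[\Delta,\chi]$ is a first order operator that vanishes where $\chi$ is locally constant.

Consider the Fourier coefficients $c_j(t)=\langle\chi v_t,\varphi_j\rangle_\orb$. Parseval's identity and \eqref{eq:pair} with $\omega=v_t$ give
\begin{equation}\label{eq:parseval}
\sum_j c_j(t)^2=\frac1{|G|}\|\chi v_t\|_X^2=\frac1{|G|}\|v_t\|_X^2+O(t^\infty)=\langle\xi,v_{2t}(x)\rangle+O(t^\infty).
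\end{equation}
On the other hand, $c_j'+\lambda_jc_j=\langle\eta_t,\varphi_j\rangle_\orb$ by integration by parts, and $c_j(0^+)=\langle\xi,\varphi_j(x)\rangle$ by \eqref{eq:pair} with $\omega=\chi\varphi_j$. Therefore
\[
c_j(t)-e^{-\lambda_jt}\langle\xi,\varphi_j(x)\rangle=\int_0^te^{-\lambda_j(t-s)}\langle\eta_s,\varphi_j\rangle_\orb\,ds .
\]
Since $\lambda_j\ge0$, the Cauchy--Schwarz and Bessel inequalities bound the sum over $j$ of the squares of the right-hand sides by $t\int_0^t\|\eta_s\|_\orb^2\,ds=O(t^\infty)$.

The two sequences on the left thus differ by $O(t^\infty)$ in $\ell^2$. The first has squared norm $O(t^{-d/2})$ by \eqref{eq:parseval}, so their squared norms also differ by $O(t^\infty)$. That is,
\[
\sum_je^{-2\lambda_jt}\langle\xi,\varphi_j(x)\rangle^2=\sum_{\gamma\in G}\big\langle\xi,\gamma^*H_{2t}(\gamma x,x)\xi\big\rangle+O(t^\infty).
\]
Sum over $\xi$ in an orthonormal basis of $\Lambda^p_x$, and replace $2t$ by $t$.
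\end{proof}

\subsection{The volume of the singular set}

\begin{prop}\label{prop:trace}
Let $k\le d$ be odd, and suppose that $\Sigma$ is empty or has codimension $k$. There is a polynomial $P$ with $P(0)>0$ such that
\begin{equation}\label{eq:trace}
(4\pi t)^{d/2}Z_\orb(t)=P(t)+\tfrac12K^d_p(k)\vol(\Sigma)\,(\pi t)^{k/2}+o(t^{k/2}).
\end{equation}
\end{prop}

\begin{proof}
Take a finite partition of unity on $\orb$ subordinate to charts. Let $\psi$ be one of its members, lifted to its chart $(B,G,q)$ and extended by zero to $\R^d$. By Proposition~\ref{prop:images} and \eqref{eq:manifold} with $a=1$,
\begin{equation}\label{eq:local}
(4\pi t)^{d/2}\sum_je^{-\lambda_jt}\int_\orb\psi\,|\varphi_j|^2=\frac1{|G|}\sum_{\gamma\in G}I_\gamma(t)+O(t^{1+d/2}),
\end{equation}
where
\[
I_\gamma(t)=\int_{\R^d}e^{-r(\gamma x,x)^2/4t}f_\gamma(t,x)\,dx,\qquad
f_\gamma(t,x)=\psi(x)\sqrt{\det g_x}\,\sum_{i=0}^Nt^i\tr\big(\gamma^*\Phi_i(\gamma x,x)\big).
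\]
The error in \eqref{eq:local} is $o(t^{k/2})$. The term $I_1(t)$ is a polynomial in $t$, and $|G|^{-1}I_1(0)=\binom dp\int_\orb\psi$.

Let $\gamma\ne1$, and let $n\ge k$ be the codimension of $F_\gamma$. Substituting $x=u+\sqrt t\,w$, with $u\in F_\gamma$ and $w\in F_\gamma^\perp$, we get
\[
t^{-n/2}I_\gamma(t)=\int_{F_\gamma}\int_{F_\gamma^\perp}\exp\Big(-\frac{r(u+\sqrt t\,\gamma w,\;u+\sqrt t\,w)^2}{4t}\Big)f_\gamma(t,u+\sqrt t\,w)\,dw\,du .
\]
The integrand vanishes unless $x\in B$, and then $u$ and $\gamma x$ lie in $B$ too. On $B$ the distance $r$ is comparable to the Euclidean distance, and $\gamma-1$ is invertible on $F_\gamma^\perp$. So for $t\le1$ the integrand is dominated by $C\,\mathbf 1_B(u)\,e^{-c|w|^2}$, with constants $C,c>0$. Hence $I_\gamma(t)=O(t^{n/2})$, which is $o(t^{k/2})$ unless $n=k$.

Now let $n=k$. By Proposition~\ref{prop:count}, part~\ref{it:inv}, we have $\gamma w=-w$, so the exponent tends to $-g_u(w,w)$ by continuity of $g$. Since $\Phi_0(u,u)=\mathrm{Id}$, equation \eqref{eq:kraw} gives $f_\gamma(0,u)=K^d_p(k)\,\psi(u)\sqrt{\det g_u}$. As $\gamma$ preserves $g_u$, its eigenspaces $F_\gamma$ and $F_\gamma^\perp$ are $g_u$-orthogonal; write $g_u=g'_u\oplus g''_u$ accordingly. By dominated convergence,
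\begin{align*}
\lim_{t\to0^+}t^{-k/2}I_\gamma(t)
&=K^d_p(k)\int_{F_\gamma}\psi(u)\sqrt{\det g'_u}\,\Big(\int_{F_\gamma^\perp}e^{-g''_u(w,w)}\sqrt{\det g''_u}\,dw\Big)du\\
&=K^d_p(k)\,\pi^{k/2}\int_{B\cap F_\gamma}\psi\,d\Hm .
\end{align*}
By Proposition~\ref{prop:count}, part~\ref{it:count}, the elements $\gamma\neq1$ therefore contribute
\[
\tfrac12K^d_p(k)\,(\pi t)^{k/2}\int_\Sigma\psi\,d\Hm+o(t^{k/2})
\]
to \eqref{eq:local}. Summing over the partition of unity gives \eqref{eq:trace}, with $P(0)=\binom dp\vol(\orb)$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.4]{Part2}}]\label{thm:volume}
Let $k$ be odd with $K^d_p(k)\ne0$, and let $\orb\in\Orb^d_k$. If $\orb'\in\Orb^d_k$ is $p$-isospectral to $\orb$, then their singular sets have the same volume. No closed Riemannian manifold is $p$-isospectral to $\orb$.
\end{thm}

\begin{remark}
The orbifolds need not be orientable or be quotients of manifolds, and the case $k=d$ of isolated singular points is included. Proposition~\ref{prop:flat} shows that the hypothesis $K^d_p(k)\ne0$ is needed.
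\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Let $\orb'$ be $p$-isospectral to $\orb$, and suppose that it lies in $\Orb^d_k$ or is a closed manifold. In the second case it too has dimension $d$. Indeed, its heat trace is asymptotic to a positive multiple of $t^{-\dim(\orb')/2}$ by \eqref{eq:manifold}, while $Z_\orb(t)\sim P(0)(4\pi t)^{-d/2}$.

Thus \eqref{eq:trace} applies to both spaces. Let $\Sigma'$ be the singular set of $\orb'$. Subtracting, we find a polynomial $Q$ with
\[
Q(t)=\tfrac12K^d_p(k)\big(\vol(\Sigma)-\vol(\Sigma')\big)(\pi t)^{k/2}+o(t^{k/2}).
\]
As $k/2$ is not an integer, no polynomial is asymptotic to a non-zero multiple of $t^{k/2}$. Hence $\vol(\Sigma')=\vol(\Sigma)>0$. In particular $\Sigma'$ is not empty, so $\orb'$ is not a manifold.
\end{proof}

\end{document}
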